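# Aggregation of randomized INAR(1) and branching processes: the full phase diagram, with functional convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum $N$ independent stationary Galton–Watson processes with immigration, each with its own random offspring mean, over a time window of length $n$. We find the limit as $N,n\to\infty$ at an arbitrary relative rate, for every exponent of the mixing law and for three natural centerings. Convergence holds in $C[0,\infty)$ under second-moment assumptions. For Bernoulli offspring this settles the simultaneous aggregation problem for randomized INAR(1) processes left open by Barczy, Nedényi and Pap. The same proof settles the question of functional convergence raised by Pilipauskaitė and Surgailis for random-coefficient AR(1) processes. Other offspring laws give new exponents and new limits built from the Cox–Ingersoll–Ross process.

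## 1. Previous results and what is new

Let $X^{(1)},X^{(2)},\dots$ be independent copies of a stationary INAR(1) process $X_k=\alpha\circ X_{k-1}+\varepsilon_k$, where the thinning parameter $\alpha$ is drawn at random once for each copy. The problem is to find the limit of $\sum_{i\le N}\sum_{k\le nt}X_k^{(i)}$, centered and scaled.

The earlier results for this model assume Poisson innovations and a density of $\alpha$ asymptotic to $\psi_1(1-a)^\beta$ as $a\uparrow1$. They concern finite-dimensional distributions.

* Barczy, Nedényi and Pap [1] found the iterated limits for $\beta\ne1$. Nedényi and Pap [6] added $\beta=1$.
* The best simultaneous results I know of are in [2]. They cover $-1<\beta<0$ when $N^{-\beta/(1+\beta)}/n\to\infty$, and $\beta=0$ when $(\log N)^2/n\to\infty$. The authors write that the case $\beta>0$ "is of the greatest interest, but it remains open". The other growth rates are also left open.

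For the linear random-coefficient AR(1) model, Pilipauskaitė and Surgailis [8] found the simultaneous finite-dimensional limits for $\beta\ne1$. They left functional convergence open, apart from easy cases [8, Remark 2.1]. Infinite-variance innovations were treated in [7]. Aggregation of branching processes with non-random parameters was studied in [3].

This paper proves the following.

1. **All exponents and all rates.** We obtain the simultaneous INAR(1) limits for every $\beta>-1$, including $\beta=1$. The innovations need only have finite variance, and $\alpha$ need not have a density.
2. **Functional convergence.** It holds in every case, and also for the AR(1) model of [8]. The main tool is a convexity inequality (Lemma 5).
3. **General offspring laws.** This extension was proposed in [1]. It yields a one-parameter family of phase diagrams, with INAR(1) at one end.
4. **Centering by the empirical mean.** We find non-degenerate limits for $\beta\le0$, as asked in [1, end of Section 4] and [2].

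We also treat centering by the unconditional mean (Theorem 2) and heavy-tailed INAR(1) innovations (Theorem 3).

## 2. Results

### The model

For $x\in(0,1)$ let $\xi_x$ be a $\mathbb Z_+$-valued offspring variable with mean $a=1-x$ and variance $v(x)$. Its law depends measurably on $x$. Let $\varepsilon$ be a $\mathbb Z_+$-valued variable with mean $\lambda>0$ and variance $b^2<\infty$. Under $P_x$, let $X$ be the stationary solution of
$$X_k=\sum_{j=1}^{X_{k-1}}\xi_{k,j}+\varepsilon_k,\qquad k\in\mathbb Z,$$
where the $\xi_{k,j}$ and $\varepsilon_k$ are independent copies of $\xi_x$ and $\varepsilon$. Put $Y_k=X_k-\lambda/x$.

We now replace $x$ by a random variable $\zeta=1-\alpha\in(0,1)$, and let $(\zeta_i,X^{(i)})$ be independent copies of $(\zeta,X)$. We make two assumptions.

**(M)** $P(\zeta\le u)\sim\psi u^p/p$ as $u\downarrow0$, for some $p,\psi>0$.

**(O)** The function $v$ is bounded, $v(x)\sim v_0x^{1-\gamma}$ as $x\downarrow0$ for some $v_0>0$ and $\gamma\in[0,1]$, and
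$$\lim_{L\to\infty}\limsup_{x\downarrow0}E[\xi_x^2;\xi_x>L]/v(x)=0.$$

Integer values force $v(x)\ge x(1-x)$, so $[0,1]$ is the full range of $\gamma$ for bounded variances. Bernoulli offspring, which is the INAR(1) case, has $\gamma=0$ and $v_0=1$. Poisson and geometric offspring have $\gamma=1$. Laws on $\{0,1,2\}$ realize every intermediate $\gamma$. In the notation of [1], $p=1+\beta$ and $\psi=\psi_1$.

Set
$$\kappa=\frac{1+\gamma}2,\qquad \sigma^2=\lambda v_0+b^2\mathbf 1_{\{\gamma=0\}},\qquad \rho=v_0\mathbf 1_{\{\gamma=1\}},$$
$$s^2(x)=\frac{\lambda v(x)}x+b^2,\qquad \nu(\mathrm dy)=\psi y^{p-1}\mathrm dy\ \text{ on }(0,\infty).$$

Let $N=N_n\to\infty$, and define
$$\mu_n=\frac N{n^p},\qquad S_n(t)=\int_0^{nt}Y_{\lceil u\rceil}\,\mathrm du,\qquad \Sigma_n=\sum_{i=1}^NS_n^{(i)}.$$
For $d\in\{0,1\}$ put $\Pi_dw(t)=w(t)-d\,t\,w(1)$. In $\Pi_0\Sigma_n$ each copy is centered by its conditional mean. In $\Pi_1\Sigma_n$ it is centered by its empirical mean.

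The step processes of [1] are obtained by evaluating at $\lfloor nt\rfloor/n$. Hence convergence in $C[0,\infty)$ below implies their convergence in $D[0,\infty)$.

### Ingredients of the limits

Let $U$ be the stationary solution of
$$\mathrm dU=-U\,\mathrm dt+\sqrt{(\sigma^2+\rho U)_+}\,\mathrm dW,\tag{1}$$
where $W$ is a Brownian motion. For $\gamma<1$, $U$ is an Ornstein–Uhlenbeck process. For $\gamma=1$, $\lambda+U$ is a Cox–Ingersoll–Ross process, whose marginal law is Gamma with shape $2\lambda/v_0$ and mean $\lambda$. In both cases (1) is well posed, has a unique invariant law, and $EU(0)U(t)=\frac12\sigma^2e^{-t}$ for $t\ge0$.

Put $R=1+\rho U(0)/\sigma^2$, and let $B$ be an independent standard Brownian motion.

Given finitely many $\theta_j\in\mathbb R$ and $t_j\ge0$, put
$$f=\sum_j\theta_j\big(\mathbf 1_{(0,t_j]}-d\,t_j\mathbf 1_{(0,1]}\big),\qquad F=\int f,\qquad \lVert f\rVert^2=\int f^2 .$$
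Note that $F=0$ when $d=1$. Define
$$\Xi_y=y^{-\kappa}\int f(t)U(yt)\,\mathrm dt,\qquad 
\Lambda=\begin{cases}F\,U(0),&d=0,\\ \sigma\sqrt R\int f(t)B(t)\,\mathrm dt,&d=1.\end{cases}$$

### The main theorem

**Theorem 1.** *Assume (M) and (O). Fix $d\in\{0,1\}$ and put*
$$q=1+\gamma-d,\qquad r=2+\gamma,\qquad H=1+\kappa-p/2.$$
*In each case below, $A_n^{-1}\Pi_d\Sigma_n$ converges weakly in $C[0,\infty)$ to a process $Z$ with $E\exp\{\mathrm i\sum_j\theta_jZ(t_j)\}=e^{\Psi}$.*

| Case | Exponent | Rate | $A_n$ | $\Psi$ |
|---|---|---|---|---|
| 1 | $p>r$ | any | $(Nn)^{1/2}$ | $-\frac12E[s^2(\zeta)\zeta^{-2}]\,\lVert f\rVert^2$ |
| 2 | $p=r$ | any | $\big(Nn\log(n\wedge N^{1/p})\big)^{1/2}$ | $-\frac12\psi\sigma^2\lVert f\rVert^2$ |
| 3 | $p<r$ | $\mu_n\to0$ | $n^{1/2}N^{r/(2p)}$ | $-\frac\psi p\Gamma(1-\frac pr)\big(\frac12\sigma^2\lVert f\rVert^2\big)^{p/r}$ |
| 4 | $p<r$ | $\mu_n\to\mu\in(0,\infty)$ | $n^{1+\kappa}$ | $\mu\int(Ee^{\mathrm i\Xi_y}-1)\,\nu(\mathrm dy)$ |
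| 5 | $q<p<r$ | $\mu_n\to\infty$ | $N^{1/2}n^H$ | $-\frac12\int E\Xi_y^2\,\nu(\mathrm dy)$ |
| 6 | $p=q$ | $\mu_n\to\infty$ | $n^{1+d/2}(N\log\mu_n)^{1/2}$ | $-\frac\psi{2p}E\Lambda^2$ |
| 7 | $p<q$ | $\mu_n\to\infty$ | $n^{1+d/2}N^{q/(2p)}$ | $\int(Ee^{\mathrm iz^{-q/2}\Lambda}-1)\,\nu(\mathrm dz)$ |

*Under (M), the same holds for the stationary AR(1) process $Y_k=(1-\zeta)Y_{k-1}+\varepsilon_k$, where the $\varepsilon_k$ are i.i.d., independent of $\zeta$, centered, and of variance $\sigma^2\in(0,\infty)$. For this model take $\gamma=\rho=0$ and $s\equiv\sigma$.*

Every sequence $N_n\to\infty$ has a subsequence that falls in one of these cases.

### Reading the table

**Cases 1–3.** The limit is $\Pi_dB$ multiplied by a constant (Cases 1 and 2), or by the square root of an independent positive $(p/r)$-stable variable (Case 3).

**Case 5.** Use $e^{-y|t|}=\pi^{-1}\int e^{\mathrm i\omega t}y(y^2+\omega^2)^{-1}\mathrm d\omega$ and integrate in $y$. With $\hat f(\omega)=\int e^{\mathrm i\omega t}f(t)\mathrm dt$, this gives
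$$-2\Psi=\frac{\psi\sigma^2}{4|\cos\pi H|}\int_{\mathbb R}|\hat f(\omega)|^2|\omega|^{1-2H}\mathrm d\omega,\qquad \tfrac12<H<1+\tfrac d2 .$$
For $H<1$, $Z$ is therefore a multiple of $\Pi_dB_H$, where $B_H$ is fractional Brownian motion. For $H>1$ it is a multiple of $\Pi_1\int_0^{\cdot}B_{H-1}(u)\mathrm du$.

For INAR(1) with empirical centering, $q=0$. So the normalization $N^{1/2}n^{1-\beta/2}$ gives a non-degenerate Gaussian limit for all $\beta\in(-1,1)$.

**Cases 6 and 7 with $d=0$.** Here $Z(t)=tZ(1)$. In Case 7 the slope is $(p/\kappa)$-stable. It is symmetric for $\gamma<1$. For $\gamma=1$ the two tails of its Lévy measure are $\frac\psi pE[U(0)_\pm^p]u^{-p}$, where $U(0)$ is a centered Gamma variable.

**Poisson INAR(1).** Here $\sigma^2=2\lambda$, and the constants agree with the iterated limits in [1, 6]. Case 2 interpolates between the two normalizations of [6]. The growth conditions of [2] are replaced by $N/n^{1+\beta}\to\infty$, with $\log(N/n)$ in place of $\log N$ when $\beta=0$. For $\gamma=d=0$, the limit processes are those found in [8] for AR(1).

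### Unconditional centering

If $p>1$, then $EX_0<\infty$. Put $\bar\Sigma_n(t)=\sum_{i\le N}\int_0^{nt}(X^{(i)}_{\lceil u\rceil}-EX_0)\mathrm du$, and define $f$ with $d=0$.

**Theorem 2.** *Assume (M), (O) and $p>1$. Then $\bar\Sigma_n/(nc_N)$ converges weakly in $C[0,\infty)$, with $c_N$ and $\Psi$ as follows.*

*(i) If $p>2$, then $c_N=N^{1/2}$ and $\Psi=-\frac12\lambda^2\operatorname{Var}(1/\zeta)F^2$.*

*(ii) If $p=2$, then $c_N=(N\log N)^{1/2}$ and $\Psi=-\frac\psi4(\lambda^2+\frac12\vartheta\sigma^2)F^2$. Here $\vartheta=0$ if $\gamma<1$. If $\gamma=1$, we assume that $\vartheta=\lim(\log\mu_n)_+/\log N$ exists.*

*(iii) If $p<2$, then $c_N=N^{1/p}$ and*
$$\Psi=\int\big(Ee^{\mathrm iJ_z/z}-1-\mathrm i\lambda F/z\big)\nu(\mathrm dz).$$
*Here $J_z=\lambda F$ if $\gamma<1$ or $\mu_n\to0$. If $\gamma=1$ and $\mu_n\to\mu\in(0,\infty]$, then $J_z=\int f(t)\big(\lambda+U(z\mu^{-1/p}t)\big)\mathrm dt$, with $\infty^{-1/p}=0$.*

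## 3. A single copy

Throughout, $T\ge1$ is a fixed time horizon containing the $t_j$. Constants $C$ may depend on $T$, $f$ and the model, but not on $n$, $N$ or $x$. In this section we work under $P_x$.

The stationary process is the increasing limit of the solutions started from $0$ at time $-m$. Their first two moments are bounded in $m$, so $X_k\in L^2$ and $EX_k=\lambda/x$.

Let $\mathcal F_k$ be generated by the offspring and immigration variables up to time $k$. Then $M_k=Y_k-aY_{k-1}$ is a stationary martingale difference sequence, and
$$Y_k=\sum_{j\ge0}a^jM_{k-j},\qquad E[M_{k+1}^2\mid\mathcal F_k]=vX_k+b^2=s^2R_k,\qquad R_k:=1+\frac{vY_k}{s^2}.\tag{2}$$
It follows that $EY_0Y_k=s^2a^{|k|}/(1-a^2)$. Since also $s^2x\ge\lambda v$,
$$EY_0^2\le \frac{s^2}x,\qquad E(Y_k-Y_0)^2\le2s^2|k|,\qquad \operatorname{Var}R_0\le\frac v\lambda\le C.\tag{3}$$
By (O), $s^2\le Cx^{-\gamma}$ on $(0,1)$, and
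$$x^\gamma s^2\to\sigma^2,\qquad x^{\gamma-\kappa}v\to\rho\qquad(x\downarrow0).\tag{4}$$

For the AR(1) model take $M_k=\varepsilon_k$, $v=0$ and $R_k=1$. Lemma 2 below is then immediate, and the rest of the proof of Theorem 1 is unchanged.

**Lemma 1.** *For $t,u\in[0,T]$ and $y=nx$,*
$$E_x|\Pi_dS_n(t)-\Pi_dS_n(u)|^2\le Cn^{2+2\kappa}\min\big(|t-u|^2y^{-q},\ |t-u|\,y^{-r}\big).$$

*Proof.* Let $u<t$. We have $S_n(t)-S_n(u)=\sum_kw_kY_k$ with $0\le w_k\le1$ and $\sum_kw_k=n(t-u)$. Its second moment is at most
$$\frac{s^2}x\min\Big(n^2(t-u)^2,\ \frac{2n(t-u)}x\Big).$$
This gives both bounds for $d=0$, and the second bound for $d=1$. For the first bound with $d=1$, write the increment as
$$n\int_u^t\!\int_0^1(Y_{\lceil nw\rceil}-Y_{\lceil nw'\rceil})\,\mathrm dw'\mathrm dw.$$
By (3), its second moment is at most $Cn^3s^2(t-u)^2$. ∎

Put $e_K(x)=E_x[M_1^2/s^2;\ |M_1|>Ks]\le1$. For fixed $x$, $e_K(x)\to0$ as $K\to\infty$.

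**Lemma 2.** $\lim_{K\to\infty}\limsup_{x\downarrow0}e_K(x)=0$.

*Proof.* Split each offspring variable as $\xi'+\xi''$ with $\xi'=\xi\mathbf 1_{\{\xi\le L\}}$, and split $\varepsilon_1$ in the same way. Then $M_1=M'+M''$, where
$$M'=\sum_{j\le X_0}(\xi_j'-E\xi')+(\varepsilon'-E\varepsilon')$$
and $M''$ is defined analogously. We have
$$EM''^2\le\lambda x^{-1}E[\xi_x^2;\xi_x>L]+E[\varepsilon^2;\varepsilon>L].$$
By (O) and (4), $\eta_L:=\limsup_{x\downarrow0}EM''^2/s^2$ tends to $0$ as $L\to\infty$.

For large $L$ and small $x$ we have $\operatorname{Var}\xi''\le v$, so $\operatorname{Var}\xi'\le4v$. Conditioning on $X_0$ gives
$$E\Big(\sum_{j\le X_0}(\xi'_j-E\xi')\Big)^4\le48v^2EX_0^2+4L^2vEX_0\le48s^4ER_0^2+4L^2s^2 .$$
Since $s$ is bounded away from $0$ for small $x$, it follows that $EM'^4\le C_Ls^4$.

Finally $P(|M_1|>Ks)\le K^{-2}$, so the Cauchy–Schwarz inequality gives
$$\limsup_{x\downarrow0}e_K(x)\le2C_L^{1/2}/K+2\eta_L .$$
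Let $K\to\infty$ and then $L\to\infty$. ∎

Consequently, if $m\to\infty$ while $x$ is fixed or tends to $0$, then
$$m^{-1}E\max_{1\le k\le m}\big(M_k^2/s^2+R_{k-1}\big)\to0.\tag{5}$$
Indeed, the left side is at most $K^2/m+e_K(x)+(ER_0^2/m)^{1/2}$ for every $K$.

We use the following special case of [4, Theorem 7.4.1].

**Diffusion approximation.** Consider a diffusion in $\mathbb R^k$ with continuous drift $\mathsf b$, continuous covariance matrix $\mathsf c$ and a well-posed martingale problem. Let $Z_n=Z_n(0)+\mathcal B_n+\mathcal M_n$ be adapted and càdlàg, where $\mathcal M_n$ is a square-integrable martingale with predictable covariation $\mathcal C_n$. Suppose that $Z_n(0)$ converges in law and that, on bounded intervals:

* the expected suprema of the jumps $|\Delta\mathcal M_n|^2$, $|\Delta\mathcal B_n|^2$ and $|\Delta\mathcal C_n|$ tend to $0$;
* $\mathcal B_n-\int_0^\cdot\mathsf b(Z_n)$ and $\mathcal C_n-\int_0^\cdot\mathsf c(Z_n)$ tend to $0$ uniformly in probability.

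Then $Z_n$ converges weakly to the diffusion with the limiting initial law.

Part (a) of the next lemma is a stationary version of known near-critical limits; see [5, 10]. Put $W_n(t)=(s\sqrt n)^{-1}\sum_{k=1}^{\lfloor nt\rfloor}M_k$.

**Lemma 3.** *The following limits hold in $D[0,\infty)$.*

*(a) As $x\to0$, $U_x(t):=x^\kappa Y_{\lfloor t/x\rfloor}\Rightarrow U(t)$.*

*(b) If $nx\to\infty$, with $x$ fixed or $x\to0$, then $W_n\Rightarrow B$.*

*(c) If $n\to\infty$ and $nx\to0$, then $W_n\Rightarrow\sqrt R\,B$.*

*Proof.* (a) Let $t_x=x\lfloor t/x\rfloor$. Since $Y_k-Y_{k-1}=-xY_{k-1}+M_k$, the decomposition of $U_x$ is
$$\mathcal B(t)=-\int_0^{t_x}U_x,\qquad \mathcal M(t)=x^\kappa\sum_{k=1}^{\lfloor t/x\rfloor}M_k,\qquad \mathcal C(t)=\int_0^{t_x}\big(x^\gamma s^2+x^{\gamma-\kappa}vU_x\big).$$
By (3), $EU_x(t)^2\le C$. Hence $E\sup|\Delta\mathcal B|^2\le Cx$. The jump conditions for $\mathcal M$ and $\mathcal C$ follow from (5).

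The integrand of $\mathcal C$ is nonnegative. It therefore differs from $(\sigma^2+\rho U_x)_+$ by at most
$$|x^\gamma s^2-\sigma^2|+|x^{\gamma-\kappa}v-\rho|\,|U_x|,$$
which tends to $0$ in $L^1$ by (4). Replacing $t_x$ by $t$ changes each integral by at most one jump.

The variables $U_x(0)$ are tight. Along any subsequence on which they converge, $U_x$ converges to a solution of (1). Its marginal law does not depend on time, so it is the invariant law.

(b) Here $\mathcal B_n=0$ and $\mathcal C_n(t)=n^{-1}\sum_{k\le nt}R_{k-1}$. This has mean $\lfloor nt\rfloor/n$ and variance at most $C/(nx)$. So $\mathcal C_n(t)\to t$ in probability, and the convergence is locally uniform by monotonicity. The jump conditions follow from (5).

(c) By (a) and (4), $R_0\Rightarrow R$. Also $E(R_k-R_0)^2=2(1-a^k)\operatorname{Var}R_0\le Ckx$. Hence $\sup_{t\le T}|\mathcal C_n(t)-tR_0|\to0$ in $L^1$. Apply the diffusion approximation to $(R_0,W_n)$, with zero drift and $\mathsf c(z_1,z_2)=\operatorname{diag}(0,(z_1)_+)$. ∎

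Write $\rightsquigarrow$ for convergence in law together with convergence of second moments. Put
$$S_n[f]=n\int f(t)Y_{\lceil nt\rceil}\mathrm dt=\sum_j\theta_j\Pi_dS_n(t_j).$$

**Lemma 4.** *Let $n\to\infty$.*

*(a) If $nx\to\infty$, with $x$ fixed or $x\to0$, then $xS_n[f]/(s\sqrt n)\rightsquigarrow\mathcal N(0,\lVert f\rVert^2)$.*

*(b) If $nx\to y\in[0,\infty)$, then $x^\kappa S_n[f]/n\rightsquigarrow\int f(t)U(yt)\mathrm dt$.*

*(c) If $nx\to0$ and $F=0$, then $S_n[f]/(sn^{3/2})\rightsquigarrow\sqrt R\int f(t)B(t)\mathrm dt$.*

*Proof.* (a) We have $x\sum_{k=1}^mY_k=\sum_{k=1}^mM_k+a(Y_0-Y_m)$. By (3), the $L^2$ norm of $xS_n(t)/(s\sqrt n)-W_n(t)$ is at most $3(nx)^{-1/2}$. Now use Lemma 3(b) and $EW_n(t)W_n(u)\to t\wedge u$.

(b) By stationarity, the variable has the law of $\int f(t)U_x(nxt)\mathrm dt$. Lemma 3(a) and the continuity of $U$ give convergence in law. The covariance of $U_x(nxt)$ and $U_x(nxu)$ converges boundedly to $\frac12\sigma^2e^{-y|t-u|}$, so the second moments converge.

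(c) We have $Y_k-Y_0=\sum_{j=1}^kM_j-x\sum_{j=0}^{k-1}Y_j$. By (3), uniformly for $t\le T$,
$$\Big\lVert\frac{Y_{\lceil nt\rceil}-Y_0}{s\sqrt n}-W_n(t)\Big\rVert_{L^2}\le n^{-1/2}+C\sqrt{nx}\to0 .$$
Since $F=0$, we have $S_n[f]=n\int f(t)(Y_{\lceil nt\rceil}-Y_0)\mathrm dt$. Now use Lemma 3(c), the covariance of $W_n$, and $ER=1$. ∎

## 4. Theorem 1: finite-dimensional distributions

By independence, it suffices to prove that
$$\Psi_n:=N\big(Ee^{\mathrm iS_n[f]/A_n}-1\big)\to\Psi.$$
We use two elementary facts about centered random variables:
$$|Ee^{\mathrm iV}-1|\le\min(2,EV^2),\tag{6}$$
$$V_n\rightsquigarrow V\ \text{ and }\ m_n\to\infty\quad\Longrightarrow\quad m_n\big(Ee^{\mathrm iV_n/\sqrt{m_n}}-1\big)\to-\tfrac12EV^2.\tag{7}$$
Fact (7) follows from the uniform integrability of $V_n^2$ and the bound $|e^{\mathrm iu}-1-\mathrm iu+u^2/2|\le\min(u^2,|u|^3)$.

**Case 1.** For fixed $x$, Lemma 4(a) and (7) give
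$$N\big(E_xe^{\mathrm iS_n[f]/\sqrt{Nn}}-1\big)\to-\tfrac12s^2(x)x^{-2}\lVert f\rVert^2 .$$
By Lemma 1 and (6), the left side is bounded by $Cx^{-r}$. Since $E\zeta^{-r}<\infty$, dominated convergence applies.

**A common formula for Cases 2–7.** Let $z_*=(p/\psi)^{1/p}$. For $0<z<z_*$, let $\chi(z)$ be the quantile of $\zeta$ of order $\psi z^p/p$. Then
$$Eh(\zeta)=\int_0^{z_*}h(\chi(z))\,\nu(\mathrm dz).\tag{8}$$
By (M), $\chi(z)\sim z$ as $z\downarrow0$. By monotonicity, $C^{-1}z\le\chi(z)\le Cz$ on all of $(0,z_*)$.

For $0<y<nz_*$, let $V_n(y)$ denote $n^{-1-\kappa}S_n[f]$ under $P_{\chi(y/n)}$. Put $V_n(y)=0$ for larger $y$. With $D_n=A_n/n^{1+\kappa}$, formula (8) and Lemma 1 give
$$\Psi_n=\mu_n\int\big(Ee^{\mathrm iV_n(y)/D_n}-1\big)\nu(\mathrm dy),\qquad EV_n(y)^2\le C\min(y^{-q},y^{-r}).\tag{9}$$
If $y_n/n\to0$, then $n\chi(y_n/n)\sim y_n$. So Lemma 4 and (4) yield
$$y_n^{r/2}V_n(y_n)\rightsquigarrow\mathcal N(0,\sigma^2\lVert f\rVert^2)\quad\text{if }y_n\to\infty,\ y_n/n\to0,\tag{10}$$
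$$V_n(y)\rightsquigarrow\Xi_y\quad\text{for fixed }y>0,\tag{11}$$
$$y_n^{q/2}V_n(y_n)\rightsquigarrow\Lambda\quad\text{if }y_n\to0.\tag{12}$$

**Case 2.** Put $\ell_n=n\wedge N^{1/p}\to\infty$, so that $D_n^2=\mu_n\log\ell_n$.

On $z_*n/\ell_n<y<z_*n$, substitute $y=z_*n\ell_n^{-u}$. This part of (9) becomes
$$\psi\int_0^1m_n\big(Ee^{\mathrm iy^{r/2}V_n(y)/\sqrt{m_n}}-1\big)\mathrm du,\qquad m_n=\mu_ny^p\log\ell_n\ge z_*^p\log\ell_n .$$
For fixed $u\in(0,1)$ we have $y\to\infty$ and $y/n\to0$. The integrand is bounded, by (6) and (9). By (7) and (10), the limit is $-\frac12\psi\sigma^2\lVert f\rVert^2$.

Now consider $y<z_*n/\ell_n$. If $\ell_n=n$, this part is bounded by $C(\log\ell_n)^{-1}\int_0^{z_*}y^{-q}\nu(\mathrm dy)$. If $\ell_n=N^{1/p}$, the substitution $y=z\mu_n^{-1/p}$ bounds it by $\int_0^{z_*}\min(2,Cz^{-p}/\log\ell_n)\,\nu(\mathrm dz)$. Both bounds tend to $0$.

**Case 3.** Here $D_n=\mu_n^{r/(2p)}$. Substituting $y=z\mu_n^{-1/p}$ gives
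$$\Psi_n=\int\big(E\exp\{\mathrm iz^{-r/2}y^{r/2}V_n(y)\}-1\big)\nu(\mathrm dz).$$
For fixed $z$ we have $y\to\infty$ and $y/n=zN^{-1/p}\to0$. The integrand is bounded by $\min(2,Cz^{-r})$, which is $\nu$-integrable because $p<r$. By (10),
$$\Psi_n\to\int\big(e^{-\sigma^2\lVert f\rVert^2z^{-r}/2}-1\big)\nu(\mathrm dz)=-\frac\psi p\Gamma\Big(1-\frac pr\Big)\Big(\frac{\sigma^2\lVert f\rVert^2}2\Big)^{p/r}.$$

**Case 4.** Here $D_n=1$. Use (11) in (9), with dominating function $\min(2,Cy^{-r})$.

**Case 5.** Here $D_n^2=\mu_n$. Use (7) and (11) in (9). The dominating function $C\min(y^{-q},y^{-r})$ is $\nu$-integrable because $q<p<r$.

**Case 6.** Here $D_n^2=\mu_n\log\mu_n$. The range $y>1$ contributes $O(1/\log\mu_n)$. The range $y<\mu_n^{-1/p}$ contributes at most $\int_0^1\min(2,Cz^{-p}/\log\mu_n)\nu(\mathrm dz)$, which tends to $0$.

On the remaining range, substitute $y=\mu_n^{-u/p}$ to get
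$$\frac\psi p\int_0^1m_n\big(Ee^{\mathrm iy^{q/2}V_n(y)/\sqrt{m_n}}-1\big)\mathrm du,\qquad m_n=\mu_n^{1-u}\log\mu_n .$$
By (7), (12) and bounded convergence, this tends to $-\frac\psi{2p}E\Lambda^2$.

**Case 7.** Here $D_n=\mu_n^{q/(2p)}$. Substituting $y=z\mu_n^{-1/p}$ gives
$$\Psi_n=\int\big(E\exp\{\mathrm iz^{-q/2}y^{q/2}V_n(y)\}-1\big)\nu(\mathrm dz).$$
For fixed $z$ we have $y\to0$. Apply (12), with dominating function $\min(2,Cz^{-q})$, which is $\nu$-integrable because $p<q$.

All these computations remain valid if $A_n$ is replaced by an asymptotically equivalent sequence.

## 5. Theorem 1: tightness

Let $\operatorname{osc}_\delta(w)=\sup\{|w(t)-w(u)|:t,u\in[0,T],\ |t-u|\le\delta\}$. Our processes start at $0$. So we must show that, for every $\eta>0$,
$$\lim_{\delta\downarrow0}\limsup_nP\big(\operatorname{osc}_\delta(\Pi_d\Sigma_n)>\eta A_n\big)=0.\tag{13}$$

We use Kolmogorov's criterion in its quantitative form [9, Theorem I.2.1]. If $Q$ is continuous and $E|Q(t)-Q(u)|^m\le K|t-u|^{1+\theta}$ on $[0,T]$, with $m\ge1$ and $\theta>0$, then
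$$E\operatorname{osc}_\delta(Q)\le C_{m,\theta,T}\,K^{1/m}\delta^{\theta/(2m)}.\tag{14}$$
We also use the following bound for identically distributed $V_i\ge0$, which follows from the subadditivity of $u\mapsto1\wedge u$:
$$P\Big(\sum_{i\le N}V_i>L\Big)\le N\,E[1\wedge(V_1/L)].\tag{15}$$

### Cases 4–7

Choose $\theta\in(0,1)$ so small that $r':=\theta q+(1-\theta)r>p$. Put $g(y)=\min(y^{-q},y^{-r'})$. Taking a weighted geometric mean of the two bounds in Lemma 1, and using conditional independence, we get
$$A_n^{-2}E\big[|\Pi_d\Sigma_n(t)-\Pi_d\Sigma_n(u)|^2\,\big|\,(\zeta_i)\big]\le CK_n|t-u|^{1+\theta},\qquad K_n:=D_n^{-2}\sum_{i\le N}g(n\zeta_i).$$
By (14), applied conditionally, (13) follows once the sequence $K_n$ is shown to be tight.

By (8) and (15),
$$P(K_n>L)\le\mu_n\int\min\big(1,\ Cg(y)/(LD_n^2)\big)\nu(\mathrm dy).$$
For large $n$, the substitutions of Section 4 bound the right side as follows:

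* Case 4: by $C\int\min(1,y^{-r'}/L)\,\nu(\mathrm dy)$.
* Case 5: by $CL^{-1}\int g\,\mathrm d\nu$.
* Case 6: by $C/L+C\int_0^1\min(1,z^{-p}/L)\,\nu(\mathrm dz)$.
* Case 7: by $C\int\min(1,z^{-q}/L)\,\nu(\mathrm dz)$.

Each bound tends to $0$ as $L\to\infty$. So $K_n$ is tight.

### Cases 1–3

Here the limit has Brownian regularity, so (14) with $m=2$ does not suffice. Higher moments are not available, and $\Sigma_n$ is not a martingale. However, given the $\zeta_i$, it is an average of interpolated martingales that all have the same law.

**Lemma 5.** *Fix $x_1,\dots,x_m\in(0,1)$, and take independent copies with laws $P_{x_i}$. For every continuous seminorm $\Phi$ on $C[0,T]$,*
$$E\Phi\Big(\sum_iS_n^{(i)}\Big)\le E\Phi\Big(\sum_i\frac1{x_i}\int_0^{n\,\cdot}M^{(i)}_{\lceil u\rceil}\mathrm du\Big).\tag{16}$$
*Consequently, with $C$ independent of $m$, the $x_i$, $n$, $K$ and $\delta$,*
$$E\operatorname{osc}_\delta\Big(\sum_iS_n^{(i)}\Big)\le C\sqrt n\Big[K\delta^{1/8}\Big(\sum_ix_i^{-r}\Big)^{1/2}+\Big(\sum_ix_i^{-r}e_K(x_i)\Big)^{1/2}\Big].\tag{17}$$

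*Proof.* For $\mathbf j=(j_1,\dots,j_m)\in\mathbb Z_+^m$, put
$$\pi(\mathbf j)=\prod_ix_i(1-x_i)^{j_i},\qquad Q_{\mathbf j}(t)=\sum_i\frac1{x_i}\int_0^{nt}M^{(i)}_{\lceil u\rceil-j_i}\,\mathrm du .$$
Then $\pi$ is a probability distribution. By (2),
$$\sum_iS_n^{(i)}=\sum_{\mathbf j}\pi(\mathbf j)Q_{\mathbf j}.$$
The sequences $M^{(i)}$ are independent and each is stationary, so every $Q_{\mathbf j}$ has the law of $Q_{\mathbf 0}$. In particular the series converges absolutely in $C[0,T]$ almost surely. The triangle inequality now gives (16).

For (17), put $c_i=s(x_i)/x_i$, so that $c_i^2\le Cx_i^{-r}$. In each copy write $M_k/s=m_k'+m_k''$, where
$$m_k'=\frac{M_k}s\mathbf 1_{\{|M_k|\le Ks\}}-E\Big[\frac{M_k}s\mathbf 1_{\{|M_k|\le Ks\}}\Bigm|\mathcal F_{k-1}\Big].$$
Both parts are martingale differences, with $|m'_k|\le2K$ and $Em_k''^2\le e_K(x)$. Split $Q_{\mathbf 0}=Q'+Q''$ accordingly.

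An increment $Q'(t)-Q'(u)$ is a sum over pairs $(i,k)$. Ordered lexicographically, its terms form a martingale difference sequence. The sum of their squares is at most $4K^2n|t-u|\sum_ic_i^2$. Burkholder's inequality gives
$$E|Q'(t)-Q'(u)|^4\le CK^4n^2\Big(\sum_ic_i^2\Big)^2|t-u|^2 .$$
By (14), $E\operatorname{osc}_\delta(Q')$ is bounded by the first term of (17).

The process $Q''$ is a linearly interpolated martingale. By Doob's $L^2$ inequality, $E\sup_{[0,T]}|Q''|$ is bounded by the second term. Apply (16) with $\Phi=\operatorname{osc}_\delta$. ∎

In Cases 1–3, $A_n$ does not depend on $d$, and $\Pi_1$ is continuous. So we may take $d=0$.

Let $I=\{1,\dots,N\}$ in Cases 1 and 3, and $I=\{i\le N:\zeta_i>1/n\}$ in Case 2. The copies omitted in Case 2 are negligible. Indeed, by (3), (8) and $p=2+\gamma$,
$$E\sup_{t\le T}\Big|\sum_{i\notin I}S_n^{(i)}(t)\Big|\le Cn\big(N\,E[\zeta^{-1-\gamma};\zeta\le1/n]\big)^{1/2}\le C\sqrt{Nn}=o(A_n).$$

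Put
$$G_n=\frac n{A_n^2}\sum_{i\in I}\zeta_i^{-r},\qquad G_{n,K}=\frac n{A_n^2}\sum_{i\in I}\zeta_i^{-r}e_K(\zeta_i).$$
The sequence $G_n$ is tight, for the following reasons.

* In Case 1, $EG_n=E\zeta^{-r}<\infty$.
* In Case 3, (8) and (15) give $P(G_n>L)\le C\int\min(1,z^{-r}/L)\nu(\mathrm dz)$.
* In Case 2, fix $u\in(0,1)$. With probability at least $1-Cu^p$, all $\zeta_i$ exceed $uN^{-1/p}$. Then $\zeta_i>u/\ell_n$ for all $i\in I$. By (8), $E[\zeta^{-p};\zeta>u/\ell_n]\le C\log(\ell_n/u)$. Hence $\limsup_nP(G_n>L)\le Cu^p+C/L$.

Moreover, $\lim_{K\to\infty}\limsup_nP(G_{n,K}>\eta)=0$ for every $\eta>0$. In Case 1 this holds because $EG_{n,K}=E[\zeta^{-r}e_K(\zeta)]\to0$. In Cases 2 and 3 it follows from Lemma 2, the fact that $Nn/A_n^2\to0$, and the bound
$$G_{n,K}\le G_n\sup_{x\le x_0}e_K(x)+x_0^{-r}Nn/A_n^2\qquad(0<x_0<1).$$

Applying (17) conditionally on $(\zeta_i)$ gives
$$P\Big(\operatorname{osc}_\delta\Big(\sum_{i\in I}S_n^{(i)}\Big)>\eta A_n\Big)\le E\Big[1\wedge\frac C\eta\big(K\delta^{1/8}G_n^{1/2}+G_{n,K}^{1/2}\big)\Big].$$
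Let $n\to\infty$, then $\delta\downarrow0$, then $K\to\infty$. This proves (13), and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

By passing to subsequences, we may assume that $\mu_n\to\mu\in[0,\infty]$. We have
$$\frac{\bar\Sigma_n(t)}{nc_N}=\frac{\Sigma_n(t)}{nc_N}+\frac t{c_N}\sum_{i\le N}\Big(\frac\lambda{\zeta_i}-E\frac\lambda\zeta\Big).\tag{18}$$
By (M), $P(\lambda/\zeta>u)\sim\psi\lambda^pu^{-p}/p$. The classical limit theorems for i.i.d. sums show that the last term of (18) converges. Its limit is the one stated in the theorem with $\vartheta=0$ and $J_z=\lambda F$.

Next compare $A_n$, for $d=0$, with $nc_N$:

* In Cases 1, 2 and 5, $A_n=o(n\sqrt N)$.
* In Cases 3 and 4, $A_n\asymp nN^{\kappa/p}\mu_n^{1/(2p)}$.
* In Case 6, $A_n=n(N\log\mu_n)^{1/2}$ and $p=2\kappa$.
* In Case 7, $A_n=nN^{\kappa/p}$ and $p<2\kappa$.

Thus $A_n=O(nc_N)$ always, and Theorem 1 shows that (18) is tight. In fact $A_n=o(nc_N)$, which finishes the proof, except in two situations:

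(α) $\gamma=1$, $p<2$ and $\mu>0$;

(β) $\gamma=1$, $p=2$ and $\vartheta>0$.

For these, put
$$h(x)=\frac{\lambda F}{xc_N},\qquad \varphi(x)=E_xe^{\mathrm iS_n[f]/(nc_N)}-1,\qquad \bar\Psi_n=NE\big[(e^{\mathrm ih}\varphi+e^{\mathrm ih}-1-\mathrm ih)(\zeta)\big].$$
The characteristic function to be computed is
$$\big(1+\mathrm iEh(\zeta)+\bar\Psi_n/N\big)^Ne^{-\mathrm iNEh(\zeta)}.$$
Since $N(Eh(\zeta))^2=O(N/c_N^2)\to0$, it suffices to show that $\bar\Psi_n\to\Psi$. For $x=\chi(z/c_N)$, Lemma 1 gives
$$|h(x)|\le C/z,\qquad|\varphi(x)|\le\min(2,Cz^{-2}).\tag{19}$$

In situation (α), formula (8) writes $\bar\Psi_n$ as the integral of $(e^{\mathrm ih}\varphi+e^{\mathrm ih}-1-\mathrm ih)(\chi(z/c_N))$ against $\nu(\mathrm dz)$, over $z<z_*c_N$. For fixed $z$ we have $h\to\lambda F/z$ and $nx\to z\mu^{-1/p}$. By Lemma 4(b), the integrand tends to $Ee^{\mathrm iJ_z/z}-1-\mathrm i\lambda F/z$. By (19) it is dominated by $C\min(z^{-1},z^{-2})$, which is $\nu$-integrable for $1<p<2$.

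In situation (β), we have $A_n\sim\sqrt\vartheta\,nc_N$. Case 6 of Section 4, applied to $\sqrt\vartheta f$, gives $NE\varphi(\zeta)\to-\psi\vartheta\sigma^2F^2/8$.

Next, $NE(e^{\mathrm ih}-1-\mathrm ih)(\zeta)\to-\psi\lambda^2F^2/4$. To see this, use (8). The range $z<z_*N^{-1/2}$ contributes $O((\log N)^{-1/2})$. On the remaining range, substitute $z=z_*N^{-u/2}$ and use bounded convergence.

Finally, by (19) the cross term satisfies
$$NE\big|(e^{\mathrm ih}-1)\varphi\big|(\zeta)\le\frac{CN}{c_N^2}\int\min(1,z^{-3})\,\nu(\mathrm dz)=O(1/\log N).$$
Adding the three terms gives the stated $\Psi$. ∎

## 7. INAR(1) with infinite-variance innovations

Let the offspring be Bernoulli, and suppose that $P(\varepsilon>u)\sim cu^{-\tau}$ with $c>0$ and $1<\tau<2$. Suppose that $\zeta$ has a density asymptotic to $\psi u^{p-1}$ at $0$, with $p\ne\tau$. Let $\Sigma_n^{\rm AR}$ be the aggregate of the stationary AR(1) processes with coefficients $1-\zeta_i$ and innovations $\varepsilon_k^{(i)}-\lambda$.

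Pilipauskaitė, Skorniakov and Surgailis [7, Theorem 2.2] prove that $\Sigma_n^{\rm AR}/A_n^*$ has an explicit non-degenerate finite-dimensional limit in the following cases.

* If $p>\tau$, the rate is arbitrary and $A_n^*=(Nn)^{1/\tau}$.
* If $p<\tau$ and $\mu_n\to\mu\in[0,\infty]$, then $A_n^*=n^{1+1/\tau}D_n^*$. For $\mu<\infty$, $D_n^*=\mu_n^{1/p}$. For $\mu=\infty$, $D_n^*$ equals $\mu_n^{1/\tau}$, $(\mu_n\log\mu_n)^{1/\tau}$ or $\mu_n^{1/(\tau p)}$, according as $p>1$, $p=1$ or $p<1$.

As in [7], the aggregates in this section are evaluated at $\lfloor nt\rfloor/n$.

**Theorem 3.** *In each of these cases, and for every $t$,*
$$\big(\Sigma_n(t)-\Sigma_n^{\rm AR}(t)\big)/A_n^*=O_P(n^{1/2-1/\tau}).$$
*Hence the INAR(1) aggregate has the same finite-dimensional limits.*

*Proof.* The series in (2) still converges in $L^1(P_x)$. Write $M_k=(\varepsilon_k-\lambda)+\widetilde M_k$, where $\widetilde M_k=\sum_{j\le X_{k-1}}(\xi_{k,j}-a)$. The $\widetilde M_k$ are martingale differences with finite variance $ax\cdot\lambda/x\le\lambda$.

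The difference $\Sigma_n-\Sigma_n^{\rm AR}$ is the aggregate of the processes $\sum_ja^j\widetilde M_{k-j}$. The proof of Lemma 1 uses only covariances, so it applies to these processes with $\gamma=d=0$. The conditional variance of the difference, given $(\zeta_i)$, is therefore at most
$$Cn^3\sum_{i\le N}\min\big((n\zeta_i)^{-1},(n\zeta_i)^{-2}\big).$$

If $p>\tau$, this is at most $Cn\big(\sum_i\zeta_i^{-\tau}\big)^{2/\tau}=O_P(nN^{2/\tau})$.

If $p<\tau$, it is $O_P(n^3D_n^2)$, by the tightness of $G_n$ in Case 3 and of $K_n$ in Cases 4–7. In each of these cases $D_n=O(D_n^*)$.

The conditional Chebyshev inequality completes the proof. ∎
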